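\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\h}{\hbar}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\HO}{HO}

\title[Sharp Level Spacings]{Sharp Level Spacings for Radial Perturbations of the Harmonic Oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We obtain a complete semiclassical expansion for the individual eigenvalues of a radially perturbed Harmonic Oscillator, with errors uniform in the angular momentum, the dimension and the coupling. The perturbation need be neither small nor analytic. The main hypothesis is that the circular orbits are stable, and we show that it cannot be dropped. The expansion gives the asymptotics of the gap between any two consecutive angular momenta in a cluster. This sharpens a theorem of Beck and Hanin and makes their description of nodal sets at infinity unconditional. We also answer their question on the disjointness of the radial spectra.
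\end{abstract}
\maketitle

\section{Introduction}
In this article we compute, to every order in $\h$, the eigenvalues of
\begin{equation}\label{E:op}
P_\h(\kappa):=\HO_\h+\kappa V(|x|^2),\qquad \HO_\h:=-\frac{\h^2}{2}\Delta_{\R^d}+\frac{|x|^2}{2},\qquad d\ge2,
\end{equation}
and we apply the result to level spacings and nodal sets. The perturbation splits the level $E=\h(n+d/2)$ of $\HO_\h$ into a cluster of eigenvalues $E_{\ell,n}(\kappa)$, one for each angular momentum $\ell\le n$ of the same parity as $n$.

The order of these eigenvalues governs nodal sets deep in the classically forbidden region. Random eigenfunctions of $\HO_\h$ have nodal density of order $\h^{-1/2}$ there, against $\h^{-1}$ in the allowed region (Hanin--Zelditch--Zhou \cite{HZZ}). Beck and Hanin \cite{BH} observed that a radial perturbation changes this picture, because in a sum of separated eigenfunctions the term of highest energy dominates at infinity. Their main theorem locates the energies when $\kappa=\ep\h$, $\ep\le1/5$, and $V$ is \emph{$\delta$-slowly varying}. This means that $V$ decays, $|V|\le1$, $V(0)=V'(0)=0$, $\delta^2/2\le|V''(0)|\le\delta^2$, and $|V^{(k)}|\le k!\,\delta^k$ for $k\ge3$ in the region $|x|\le\sqrt{4E}$. For small $\delta E$, and with the prefactor as it appears in their proof, the theorem reads
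\begin{equation}\label{E:BH}
E_{\ell,n}=E+\ep\h V''(0)\Big(\frac{\h n}{2}\Big)^2\Big[3+\frac{\ell^2}{n^2}(-1+S)+T\Big]+O(\h^\infty),
\end{equation}
where $S,T=O(\max\{\delta,\ep\})$ and $T$ does not depend on $\ell$. Once $\ell$ is large compared with $1/\max\{\delta,\ep\}$, the uncertainty due to $S$ exceeds the distance between neighboring levels. So \eqref{E:BH} does not decide whether the $E_{\ell,n}$ are distinct. Beck and Hanin expect this for generic $V$, and they assume it in their second theorem on nodal sets.

We know of three other lines of work on these eigenvalues. The first is the averaging method of Weinstein \cite{W}. For the oscillator, Guillemin--Uribe--Wang \cite{GUW1} and Ojeda-Valencia--Villegas-Blas \cite{OV} find the limiting distribution of a cluster for couplings $\h^2$ and $\h^{1+\sigma}$, $\sigma>0$. In \cite{GUW2}, individual eigenvalues are obtained when $d=2$, the coupling is $\h^2$, and the averaged perturbation is a perfect Morse function on the sphere of orbits. This excludes radial potentials, whose averages have a critical circle. The second is the theorem of Baumgartner--Grosse--Martin \cite{BGM}, which gives the sign of $E_{\ell,n}-E_{\ell+2,n}$ for every $\h$ when $V$ is convex or concave on the whole half-line. No slowly varying potential has either property. The third is Bohr--Sommerfeld theory. Our leading term is the classical rule with Langer's correction \cite{L}; see \cite{dVT} for a recent study of such rules for power potentials. All-order rules are well known in one degree of freedom \cite{VN} and for integrable systems \cite{CdV}.

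What level spacings require is uniformity. The gap at bounded $\ell$ is only of size $\kappa\h^2$, and there the inner turning point runs into the pole at the origin. At the other end, $\ell\approx n$, the two turning points merge. Our main result, Theorem \ref{T:Main}, is a single expansion that covers both ends, has a remainder proportional to $\kappa$, and holds in all dimensions with the same constants. It applies to every bounded smooth $V$ and to couplings of order one. We are not aware of an earlier result with this uniformity. Theorem \ref{T:Gap} deduces the level spacings, and Theorem \ref{T:Sharp} shows that our hypothesis is necessary. Theorems \ref{T:Disjoint} and \ref{T:Zeros} treat the question of Beck and Hanin and the nodal sets.

The proof combines hypervirial identities \cite{H} with the Hellmann--Feynman formula. This pairing is due to Swenson--Danforth \cite{SD}, who used it to generate formal perturbation series. We use test functions adapted to the classical orbit, which turns it into a rigorous expansion in $\h$. The eigenfunctions are never approximated, so no turning point analysis is needed.

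\section{Statement of Results}
Throughout, $V\in C^\infty([0,\infty),\R)$ and $|V(s)|\le C(1+s)^C$. We write
\[s=|x|^2,\qquad U_\kappa(s):=\tfrac s2+\kappa V(s).\]
Let $P_{\h,\ell}(\kappa)$ be the radial part of $P_\h(\kappa)$ in angular momentum $\ell$. If $U_\kappa\to+\infty$, its spectrum is discrete and simple. We list it in increasing order as $E_{\ell,n}(\kappa)$, $n=\ell,\ell+2,\dots$, with real normalized eigenfunctions $\psi_{\ell,n}\in L^2(r^{d-1}dr)$. Set
\[E:=\h\big(n+\tfrac d2\big)=E_{\ell,n}(0),\qquad \mu_\ell:=\h^2\big(\ell+\tfrac d2-1\big)^2 .\]

\begin{definition}\label{D:stable}
Let $E_0,\kappa_0>0$. We call $V$ \emph{$\kappa_0$-stable up to energy $E_0$} if $U_{\kappa_0}(s)\to+\infty$ as $s\to\infty$ and there is $R>2E_0$ such that, for $\kappa=\kappa_0$,
\begin{equation}\label{E:stable}
(sU_\kappa)''>0\ \text{ on }[0,R],\qquad \inf_{[R,\infty)}U_\kappa>E_0+\kappa\max_{[0,2E_0]}V .
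\end{equation}
\end{definition}

Both inequalities hold at $\kappa=0$, and hence, by taking convex combinations, for all $\kappa\in[0,\kappa_0]$. The first says that each circular orbit is a nondegenerate minimum of its effective potential. The second keeps the allowed region inside $[0,R]$. There are two basic examples.
\begin{enumerate}[(i)]
\item Every $V\ge-C(1+s)$ is stable, for any $E_0$ and any $R>2E_0$, once $\kappa_0$ is small. This covers $\kappa=\ep\h$ for every fixed $\ep>0$ as $\h\to0$.
\item If $U_{\kappa_0}\to\infty$ and $(sU_{\kappa_0})''>0$ everywhere, then $V$ is stable up to every energy. Examples are $V=s^2$ with any $\kappa_0$, and $U_1=\log(1+s)$.
\end{enumerate}
To describe the leading term, define
\begin{equation}\label{E:pI}
p(s):=2s\big(\lambda-U_\kappa(s)\big)-\mu,\qquad I(\lambda,\mu,\kappa):=\sqrt\mu+\frac1\pi\int_0^\infty\sqrt{p_+(s)}\,\frac{ds}{s},
\end{equation}
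and denote the average over an unperturbed orbit by
\[\av f(E,\mu):=\frac1\pi\int_0^\pi f\big(E+\sqrt{E^2-\mu}\,\cos\theta\big)\,d\theta .\]

\begin{theorem}\label{T:Main}
Let $V$ be $\kappa_0$-stable up to energy $E_0$. There are functions $F_j\in C^\infty(\R^3)$ and constants $C_N$, depending only on $V,E_0,\kappa_0$, such that for every $N\ge1$
\begin{equation}\label{E:main}
\Big|E_{\ell,n}(\kappa)-E-\kappa\sum_{j=0}^{N-1}\h^{2j}F_j(E,\mu_\ell,\kappa)\Big|\le C_N\,\kappa\,\h^{2N}
\end{equation}
whenever
\begin{equation}\label{E:range}
d\ge2,\qquad E\le E_0,\qquad 0\le\ell\le n,\quad \ell\equiv n\ (\mathrm{mod}\ 2),\qquad 0\le\kappa\le\kappa_0 .
\end{equation}
For $0<\sqrt\mu<E\le E_0$ and $0\le\kappa\le\kappa_0$, the number $\lambda=E+\kappa F_0(E,\mu,\kappa)$ is the unique solution of
\begin{equation}\label{E:BS}
I(\lambda,\mu,\kappa)=E,
\end{equation}
and for this $\lambda$ the set $\{s>0:p(s)>0\}$ is an interval $(a,b)$ with $0<a<b<R$. Moreover,
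\begin{equation}\label{E:jets}
F_0\big|_{\kappa=0}=\av V,\qquad \partial_\kappa F_0\big|_{\kappa=0}=-\tfrac12\,\partial_E\big(\av{V^2}-\av V^2\big).
\end{equation}
\end{theorem}

\begin{remark}
For $V=\frac12V''(0)s^2$ we have $\av V=\frac14V''(0)(3E^2-\mu)$, which gives the main term of \eqref{E:BH}.
\end{remark}

Because the $F_j$ are smooth in the \emph{square} of the angular momentum, \eqref{E:main} can be differenced all the way down to $\ell=0$. Put $G:=-4\,\partial_\mu F_0$.

\begin{theorem}\label{T:Gap}
Under the hypotheses of Theorem \ref{T:Main}, uniformly in the range \eqref{E:range} with $\ell\le n-2$,
\begin{equation}\label{E:gap}
E_{\ell,n}(\kappa)-E_{\ell+2,n}(\kappa)=\kappa\h^2\big(\ell+\tfrac d2\big)\Big[G(E,\mu_{\ell+1},\kappa)+O(\h^2)\Big].
\end{equation}
For $0\le\sqrt\mu\le E\le E_0$ and $0\le\kappa\le\kappa_0$ we have
\begin{align}
G(E,\mu,0)&=\frac2\pi\int_0^\pi V''\big(E+\sqrt{E^2-\mu}\,\cos\theta\big)\sin^2\theta\,d\theta,\label{E:G0}\\
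G(E,\mu,\kappa)&=\frac{V''(\xi)}{(sU_\kappa)''(\xi')}\quad\text{for some }\xi,\xi'\in[0,R].\label{E:Gsign}
\end{align}
Finally, fix $E\in(0,E_0]$ and $\kappa_1\in[0,\kappa_0]$, and suppose that $G(E,\cdot,\kappa_1)$ has $Z<\infty$ zeros in $[0,E^2]$, counted with multiplicity. Then for small $\h$ and for $\kappa\in(0,\kappa_0]$ close to $\kappa_1$, at most $Z+1$ values of $\ell$ give the same eigenvalue $E_{\ell,n}(\kappa)$.
\end{theorem}

\begin{remark}\label{R:slow}
If $V''$ has no zero on $[0,R]$, then for $\kappa>0$ and small $\h$ the $E_{\ell,n}$ are strictly monotone in $\ell$, and \eqref{E:gap} gives every gap with relative error $O(\h^2)$. A $\delta$-slowly varying potential satisfies $|V''(s)-V''(0)|\le48\,\delta E\,|V''(0)|$ on $[0,4E]$. So for the potentials of \cite{BH} with $\delta E<1/48$, the energies are distinct for all large $n$, with no genericity assumption.
\end{remark}

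The next result is a converse to Theorem \ref{T:Main} in the setting of example (ii). Without stability, even the leading term fails to be smooth.

\begin{theorem}\label{T:Sharp}
Fix $d$. Suppose that $U:=U_1$ tends to $+\infty$ and that $U(s)>U(0)$ for $s>0$. Suppose there is a $C^2$ function $\Lambda$ on $\{0\le\sqrt\mu\le E\}$ such that $E_{\ell,n}(1)-\Lambda(E,\mu_\ell)\to0$ as $\h\to0$, uniformly in $\ell$ and bounded $E$. Then $(sU)''>0$ on $[0,\infty)$.
\end{theorem}

\subsection{Disjointness of the Radial Spectra}
We now return to the scaling of \cite{BH}. Fix $d$ and $E$, and take $\h=\h_n:=E/(n+d/2)$ and $\kappa=\ep\h_n$. Fix $\eta\in(0,1)$ and let $\mathcal V$ be the space of smooth $V$ with $\sup(1+s)^\eta|V|<\infty$. This norm and the local $C^k$ seminorms make $\mathcal V$ a Fr\'echet space. Call $\ep>0$ \emph{exceptional} for $(V,E)$ if, for some $n$ and some $\ell\ne\ell'$, the operators $P_{\h_n,\ell}(\ep\h_n)$ and $P_{\h_n,\ell'}(\ep\h_n)$ have a common eigenvalue.

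\begin{theorem}\label{T:Disjoint}
\begin{enumerate}[(a)]
\item For every nonzero $V\in\mathcal V$ and all but countably many $E$, at most countably many $\ep$ are exceptional.
\item For every $E$, the same conclusion holds for a residual set of $V\in\mathcal V$.
\item For every $E$, there is a nonempty open set of $V\in\mathcal V$ for which the exceptional $\ep$ are dense in $(0,\infty)$.
\end{enumerate}
\end{theorem}

Thus the expectation of Beck and Hanin is correct once countably many couplings are removed. By (c), it fails if one asks for a whole interval of couplings that works for all $n$.

\subsection{Nodal Sets at Infinity}
Keep the same scaling, with $\ep>0$ fixed and $n$ even. For $0<\gamma<1$, let $\mathcal Q_{n,\gamma}$ be the real span of the products $\psi_{\ell,n}(r)Y(\omega)$, where $Y$ is a spherical harmonic of degree $\ell$ and
\begin{equation}\label{E:window}
|E_{\ell,n}-E_{0,n}|\le\h^{1+2\gamma}.
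\end{equation}
These are the quasimodes studied in \cite{BH}. With $\mathcal H^{d-2}$ denoting Hausdorff measure, put
\[\mathcal N(v):=\lim_{r\to\infty}\frac{\mathcal H^{d-2}(\{\omega\in S^{d-1}:v(r\omega)=0\})}{\mathcal H^{d-2}(S^{d-2})}.\]

\begin{theorem}\label{T:Zeros}
Let $V$ be bounded, and suppose that $g:=G(E,\cdot,0)$ has no zero on $[0,E^2]$. For large even $n$, the limit $\mathcal N(v)$ exists for every nonzero $v\in\mathcal Q_{n,\gamma}$, and
\[\ell_*:=\max_{v}\mathcal N(v)=\frac{2\,\h^{-1+\gamma}}{\sqrt{\ep|g(0)|}}\Big(1+O\big(\h^{2\gamma}+\h^{1-\gamma}\big)\Big).\]
For $v$ outside a proper subspace, $\mathcal N(v)=0$ if $g>0$, and $c_d\,\ell_*\le\mathcal N(v)\le\ell_*$ if $g<0$. Here $c_d>0$ depends only on $d$.
\end{theorem}

By Remark \ref{R:slow} this applies to slowly varying potentials. It removes the distinctness hypothesis from \cite[Theorem 4]{BH} and turns the two-sided bound of \cite[Theorem 3]{BH} into an asymptotic formula.

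\section{Proof of Theorems \ref{T:Gap}--\ref{T:Zeros}}
In this section we take Theorem \ref{T:Main} for granted. Its proof occupies \S\S\ref{S:background}--\ref{S:step1}.

\subsection{Proof of Theorem \ref{T:Gap}}
Let $\beta=\ell+d/2\ge1$. The interval $[\mu_\ell,\mu_{\ell+2}]$ has length $4\h^2\beta=O(\h)$ and midpoint $\mu_{\ell+1}+\h^2$. Apply \eqref{E:main} with $N=2$ at both endpoints and subtract. By the midpoint rule, $F_0$ contributes $\kappa\h^2\beta\,[G(E,\mu_{\ell+1},\kappa)+O(\h^2)]$. The term $F_1$ contributes $O(\kappa\h^4\beta)$, and the remainders contribute $O(\kappa\h^4)$. This proves \eqref{E:gap}. Formula \eqref{E:G0} follows by differentiating $\av V$ in $\mu$ and integrating by parts in $\theta$.

By continuity and compactness, it suffices to prove \eqref{E:Gsign} for $\kappa>0$ and $0<\mu<E^2$. Let $q=2sU_\kappa$, and let square brackets denote divided differences. Since $p(a)=p(b)=0$,
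\[p(s)=(s-a)(b-s)\,k(s),\qquad k(s):=q[a,b,s].\]
For $s\in[0,R]$, the number $k(s)$ is a value of $(sU_\kappa)''$ on $[0,R]$. Setting $s=0$ gives $\mu=ab\,k(0)$. Together with $\frac1\pi\int_a^b s^{-1}((s-a)(b-s))^{-1/2}ds=(ab)^{-1/2}$, this yields
\[\partial_\mu I=\frac1{2\sqrt\mu}-\frac1{2\pi}\int_a^b\frac{ds}{s\sqrt p}=\frac1{2\pi}\int_a^b\frac{\sqrt{k(s)}-\sqrt{k(0)}}{s\sqrt{k(0)}}\,\frac{ds}{\sqrt p}.\]
Next, $(k(s)-k(0))/s=q[0,a,b,s]=2\kappa V[a,b,s]$, and $\partial_\lambda I=\frac1\pi\int_a^bp^{-1/2}ds$. Differentiating \eqref{E:BS} gives $\kappa G=4\,\partial_\mu I/\partial_\lambda I$, that is,
\begin{equation}\label{E:Gexact}
G=\Big(\int_a^b\frac{ds}{\sqrt p}\Big)^{-1}\int_a^b 2V[a,b,s]\cdot\frac{2}{k(0)+\sqrt{k(0)k(s)}}\,\frac{ds}{\sqrt p}.
\end{equation}
Here $2V[a,b,s]$ is a value of $V''$ on $[a,b]$, and the next factor lies between the extreme values of $1/(sU_\kappa)''$ on $[0,R]$. The mean value theorem for integrals now gives \eqref{E:Gsign}.

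For the last claim, suppose that $Z+2$ eigenvalues coincide along a sequence with $\h\to0$ and $\kappa\to\kappa_1$. By \eqref{E:main} with $N=Z+2$, the function $\sum_{j<N}\h^{2j}F_j(E,\cdot,\kappa)$ takes the same value, up to $O(\h^{2Z+4})$, at $Z+2$ points whose mutual distances are at least $4\h^2$. Subtract the Lagrange polynomial that interpolates the discrepancies. Its coefficients are $O(\h^2)$. The corrected functions converge to $F_0(E,\cdot,\kappa_1)$ in $C^\infty([0,E^2])$, and by Rolle's theorem their derivatives have $Z+1$ distinct zeros. Passing to a subsequence and using Rolle's theorem again where zeros merge, we find that $G(E,\cdot,\kappa_1)$ has at least $Z+1$ zeros with multiplicity. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{T:Sharp}}
Fix $\mu>0$, let $\ell=n\to\infty$, and choose $\h$ so that $\mu_n=\mu$. Then $E=\sqrt\mu+\h$. After the substitution $\phi=r^{d/2-1}\psi$, the eigenvalue $E_{n,n}(1)$ is the bottom of the form
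\[\int_0^\infty\Big(\frac{\h^2}2\phi'(r)^2+\Big(U(r^2)+\frac{\mu}{2r^2}\Big)\phi(r)^2\Big)r\,dr\]
on $L^2(r\,dr)$. Letting $\h\to0$ gives
\[\Lambda(\sqrt\mu,\mu)=e(\mu):=\min_{s>0}\Big(U(s)+\frac\mu{2s}\Big).\]
So the concave function $e$ is $C^2$ on $(0,\infty)$. Each minimizer $s$ provides a supporting line, so $e'(\mu)=1/(2s)$. The minimizer $s(\mu)$ is therefore unique, $C^1$ and nondecreasing. It satisfies $2s^2U'(s)=\mu$, and differentiation gives
\[2s\,(sU)''(s)\,s'(\mu)=1.\]
Hence $(sU)''>0$ on the range of $s(\cdot)$. This range is $(0,\infty)$. Indeed, $2s^2U'(s)=\mu$ forces $s\to\infty$ as $\mu\to\infty$, while $U(s(\mu))\le e(\mu)\to U(0)$ forces $s\to0$ as $\mu\to0$.

It remains to consider $(sU)''(0)=2U'(0)\ge0$. The function $u(L)=\Lambda(L,L^2)$ is $C^2$ on $[0,\infty)$, and $u'(L)=L/s(L^2)=\sqrt{2U'(s(L^2))}$. If $U'(0)=0$, then $u'(0)=0$, so $1/s(L^2)=u'(L)/L$ stays bounded as $L\to0$. This contradicts $s\to0$. \qed

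\subsection{Proof of Theorem \ref{T:Disjoint}}
Parts (a) and (b) follow the usual scheme of splitting eigenvalues at first order (compare \cite{U}). Since $V$ is bounded and the radial spectra are simple, each $E_{\ell,m}(\kappa)$ is real analytic in $\kappa\in\R$. A difference $E_{\ell,m}-E_{\ell',m'}$ with $\ell\neq\ell'$ therefore has at most countably many zeros, unless it vanishes identically. If $m\ne m'$, it is nonzero at $\kappa=0$. If $m=m'$, its derivative at $\kappa=0$ is
\[J(\h,V)=\int_0^\infty V(\h t)\,W(t)\,dt,\]
where $W$ is a difference of two squared Laguerre functions. Thus $W$ is $t^{d/2-1}e^{-t}$ times a polynomial depending only on $d,\ell,\ell',m$. It is nonzero, because the two squares vanish to different orders at $t=0$.

For fixed $\h$, $J$ is a nonzero continuous functional on $\mathcal V$, so its kernel is closed and nowhere dense. There are countably many choices of $n,\ell,\ell',m$, which gives (b).

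For (a), the formula $J=\h^{-1}\int V(s)W(s/\h)\,ds$ shows that $J$ is real analytic in $\h>0$. For $0<\operatorname{Re}z<\eta$, Fubini's theorem gives
\[\int_0^\infty\h^{z-1}J(\h,V)\,d\h=\int_0^\infty s^{z-1}V(s)\,ds\cdot\int_0^\infty t^{-z}W(t)\,dt .\]
Both factors are holomorphic. Neither vanishes identically, since the Mellin transform is injective. So each $J(\cdot,V)$ has at most countably many zeros, and (a) follows.

For (c), write $f(L,\kappa)=F_0(E,L^2,\kappa)$. Start from a compactly supported $V$ that equals
\[\tfrac83(s-E)^4-2E^2(s-E)^2+t(s-E)\qquad\text{on }[0,3E].\]
Then $\av V=\mu(\mu-E^2)$. A computation with \eqref{E:jets} shows that the terms of $\partial_\kappa F_0(E,\mu,0)$ involving $t$ are
\[-t\big(4\mu(\mu-E^2)+2E^2(E^2-\mu)\big)-\tfrac12t^2E .\]
We may thus fix $t$ so that $\partial_\kappa f(\cdot,0)$ takes different values at $E/2$ and $\sqrt3E/2$. Near $(E/2,0)$, the implicit function theorem gives $\Theta(L,\kappa)$, with values near $\sqrt3E/2$, such that $f(\Theta,\kappa)=f(L,\kappa)$. Since $\Theta(L,0)=\sqrt{E^2-L^2}$, we have at $(E/2,0)$
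\[\partial_Lf(\Theta,0)\ne0,\qquad\partial_L^2\Theta\ne0,\qquad\partial_\kappa\Theta\ne0 .\]
These conditions involve only the two functions in \eqref{E:jets}, so they persist for all $V$ in an open subset of $\mathcal V$.

For such a $V$, choose $L_*$ near $E/2$ so that $\zeta:=\partial_L\Theta(L_*,0)$ is irrational, while $\nu:=\partial_\kappa\Theta(L_*,0)$ and $A:=\partial_Lf(\Theta(L_*,0),0)$ are nonzero. Fix $0<\ep_1<\ep_2$. Suppose that $\sqrt{\mu_\ell}=L_*+O(\h)$ and $\sqrt{\mu_{\ell'}}=\Theta(L_*,0)+O(\h)$. Then \eqref{E:main} with $N=1$ and Taylor's formula give, for $\ep\in[\ep_1,\ep_2]$,
\[\frac{E_{\ell,n}-E_{\ell',n}}{\ep\h}=2A\h\,X(\ep)+O(\h^2),\qquad X(\ep):=\theta_n+\frac{\zeta\ell-\ell'+\nu\ep}{2},\]
where $\theta_n$ does not depend on $\ell,\ell',\ep$. Let $\tau=|\nu|(\ep_2-\ep_1)/8$. Since $\zeta$ is irrational, there is $M$ such that any $M$ consecutive multiples of $\zeta$ are $\tau$-dense modulo $1$. For each large $n$ we can therefore choose $\ell,\ell'\equiv n\pmod 2$ as above with $|X(\frac{\ep_1+\ep_2}2)|\le\tau$. Then $X(\ep_1)$ and $X(\ep_2)$ have opposite signs and modulus at least $\tau$. So $E_{\ell,n}-E_{\ell',n}$ vanishes for some $\ep\in(\ep_1,\ep_2)$. \qed

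\subsection{Proof of Theorem \ref{T:Zeros}}
We follow the plan of \cite[\S3]{BH}, with \eqref{E:gap} as the new input. For large $n$, \eqref{E:gap} shows that $E_{\ell,n}$ is strictly monotone in $\ell$. Summing it gives $|E_{\ell,n}-E_{0,n}|\asymp\h^3\ell^2$, and more precisely
\[E_{0,n}-E_{\ell,n}=\tfrac14\ep\h^3\ell(\ell+d-2)\big[g(0)+O(\h+\h^2\ell^2)\big].\]
So \eqref{E:window} selects exactly the even $\ell\le\ell_{\max}$, where $\ell_{\max}$ has the asymptotics claimed for $\ell_*$.

We next check that the higher of two energies dominates at infinity. Let $u_i=r^{(d-1)/2}\psi_{\ell_i,n}$, where $E_{\ell_1,n}<E_{\ell_2,n}$. For large $r$ we have $u_i''=Q_iu_i$, with $0<Q_i\le Cr^2$ and $Q_1-Q_2\ge c>0$. As $u_i\in L^2$, we may assume that $u_i$ is eventually positive and decreasing, with $u_i,u_i'\to0$. The function $y_i=-u_i'/u_i$ solves $y_i'=y_i^2-Q_i$. Hence $y_i\le C'r$, since otherwise it would blow up at a finite $r$. Integrating the derivative of the Wronskian, we get
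\[\Big(\log\frac{u_2}{u_1}\Big)'(r)=\frac1{u_1u_2(r)}\int_r^\infty(Q_1-Q_2)u_1u_2\ge\frac{c}{u_1u_2(r)}\int_r^{r+1/r}u_1u_2\ge\frac{c'}r,\]
so $u_1/u_2\to0$. Consequently, if $\psi_{\ell,n}Y$ is the nonzero component of $v$ of highest energy, then $Y_r:=v(r\,\cdot)/\psi_{\ell,n}(r)$ converges to $Y$ in the space of spherical polynomials of degree at most $n$.

By Crofton's formula (see \cite{Gi}), the normalized nodal measure of $Y_r$ is half the mean number of its zeros on a random great circle. That number is almost surely at most $2n$. The singular part of $\{Y=0\}$ has codimension at least two \cite{HS}, so $Y$ has only simple zeros on almost every great circle. By dominated convergence, $\mathcal N(v)$ exists and equals the normalized nodal measure of $Y$. This is at most $\ell$, with equality for $Y=\operatorname{Re}(\omega_1+i\omega_2)^\ell$, and it is at least $c_d\,\ell$ by \cite{DF}. Thus $\ell_*=\ell_{\max}$. Outside a proper subspace, the dominant degree is $0$ if $g>0$ and $\ell_*$ if $g<0$. \qed

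\section{Background to Proof of Theorem \ref{T:Main}}\label{S:background}
From now on $V$ is as in Theorem \ref{T:Main}, and all constants are uniform in the range \eqref{E:range}. Note that $\h\le E_0$ there. We abbreviate $\lambda(\kappa)=E_{\ell,n}(\kappa)$ and $\mu=\mu_\ell$, and we set
\[\phi(s)=r^{d/2-1}\psi_{\ell,n}(r),\qquad w(s)=\tfrac12\phi(s)^2,\qquad s=r^2 .\]
Thus $w(s)\,ds$ is the probability distribution of $|x|^2$ in a normalized eigenstate $v=\psi_{\ell,n}Y$.

\subsection{Perturbation Theory}
Write $P_\h(\kappa)=(1-t)P_\h(0)+tP_\h(\kappa_0)$ with $t=\kappa/\kappa_0$. For $0<t<1$ the form domain does not depend on $t$, so the radial operators form an analytic family of type (B) \cite[VII.4]{K}. Their eigenvalues are simple, hence analytic, and obey the Hellmann--Feynman formula
\begin{equation}\label{E:HF}
\lambda'(\kappa)=\int_0^\infty Vw\,ds,\qquad0<\kappa<\kappa_0 .
\end{equation}
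The function $\lambda$ is also continuous at both endpoints. Upper semicontinuity follows from the min-max principle with compactly supported test functions. Lower semicontinuity follows from
\begin{equation}\label{E:lower}
P_\h(\kappa)\ge(1-t)P_\h(0)+t\inf U_{\kappa_0},\qquad P_\h(\kappa)\ge tP_\h(\kappa_0).
\end{equation}

\subsection{Agmon Estimates}
\begin{lemma}\label{L:Agmon}
We have $|\lambda(\kappa)-E|\le C\kappa$. There are $\h_0,c>0$ such that, for $\h\le\h_0$,
\begin{equation}\label{E:forbidden}
U_\kappa-\lambda(\kappa)\ge c\ \text{ on }[R,\infty),\qquad\int_{R_2}^\infty(1+|V|)\,w\,ds=O(\h^\infty)\ \text{ for each }R_2>R .
\end{equation}
\end{lemma}
\begin{proof}
For bounded Lipschitz $\varphi$, the eigenvalue equation gives Agmon's identity
\[\int\Big(U_\kappa-\lambda-\tfrac12|\nabla\varphi|^2\Big)e^{2\varphi/\h}v^2\,dx=-\frac{\h^2}2\int|\nabla(e^{\varphi/\h}v)|^2dx\le0 .\]
Suppose that $U_\kappa-\lambda\ge c$ for $s\ge R_1$ and that $U_\kappa-\lambda\ge-C$ everywhere. Taking $\varphi=\min\{\sqrt c\,(|x|-\sqrt{R_1})_+,M\}$ and letting $M\to\infty$, we obtain
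\begin{equation}\label{E:Agmon}
\int_{R_1}^\infty e^{2\sqrt c(\sqrt s-\sqrt{R_1})/\h}\,w\,ds\le\frac{2C}c .
\end{equation}
The dimension does not enter this bound.

Fix $\tau>0$. Apply \eqref{E:Agmon} at $\kappa=0$, with $R_1=2E_0+\tau/2$, to the eigenfunctions of $P_{\h,\ell}(0)$ of energy at most $E$. There are at most $E_0/\h$ of them. By Cauchy--Schwarz, every unit vector in their span gives $1+|V|$ an integral $O(\h^\infty)$ over $\{s\ge2E_0+\tau\}$. Using this span in the min-max principle yields
\[\lambda(\kappa)\le E+\kappa\Big(\max_{[0,2E_0+\tau]}V+O_\tau(\h^\infty)\Big).\]
Together with \eqref{E:lower}, this proves the first claim. Choosing $\tau$ and then $\h_0$ small, we get the first part of \eqref{E:forbidden} from \eqref{E:stable}. The second part follows from \eqref{E:Agmon} with $R_1=R$.
\end{proof}

\subsection{Hypervirial Identities}
Let $p$ be as in \eqref{E:pI} with $\lambda=\lambda(\kappa)$, and define
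\[\A f:=pf'+\tfrac12p'f,\qquad\B f:=\big(s(sf')'\big)' .\]
The following identity is the radial hypervirial theorem \cite{H}, written in the variable $s$. In this variable its coefficients are smooth at the origin, and $d$ and $\ell$ appear only through $\mu$.

\begin{lemma}\label{L:virial}
For every $f\in C_c^\infty([0,\infty))$,
\[\int_0^\infty(\A f+\h^2\B f)\,w\,ds=0.\]
Moreover, $p(s)>0$ for some $s>0$.
\end{lemma}
\begin{proof}
Let $D=s\partial_s=\frac12r\partial_r$, so that $\B=s^{-1}D^3$. The radial equation reads $4\h^2D^2\phi+p\phi=0$. Hence
\begin{equation}\label{E:D2w}
D^2w=(D\phi)^2-\frac{pw}{2\h^2},
\end{equation}
and one more application of $D$ gives $\A w+\h^2\B w=0$. It follows that
\[(\A f+\h^2\B f)\,w=\Big(pfw+\h^2\big(fD^2w-Df\,Dw+wD^2f\big)\Big)' .\]
Since $v$ is smooth, $w$ is $r^{2\ell+d-2}$ times a smooth function of $r\ge0$. So $Dw$, $D^2w$ and $D^2f$ vanish at $s=0$. So does $pw$, because $p(0)=-\mu$ and either $\mu=0$ or $w(0)=0$. Integrating proves the identity.

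If $p\le0$ everywhere, then \eqref{E:D2w} and $Dw(0)=0$ make $w$ nondecreasing. This is impossible, since $\int w\,ds=1$.
\end{proof}

\section{Proof of Theorem \ref{T:Main}}
There are three steps. We invert $\A$ modulo constants, use the inverse to expand the right side of \eqref{E:HF}, and then integrate in $\kappa$.

\subsection{Step 1.}
It is convenient to have stability on the whole line. Extend $V$ smoothly to $\R$. Choose $R'>R$ and $\chi_0\in C_c^\infty(\R,[0,1])$ equal to $1$ on $[0,R']$, such that $1+\kappa_0(sV)''>0$ on the support of $\chi_0$. Define $\tilde V\in C^\infty(\R)$ by
\[(s\tilde V)''=\chi_0\cdot(sV)'',\qquad\tilde V(0)=V(0).\]
Then $\tilde V=V$ on $[0,R']$, and $\tilde V$ is bounded because $s\tilde V$ is affine near $\pm\infty$. For $\kappa$ in an open interval $K\supset[0,\kappa_0]$, the function $\tilde q(s)=s^2+2\kappa s\tilde V(s)$ satisfies $\tilde q''\ge c>0$ on $\R$. Put
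\[\tilde p(s):=2\lambda s-\tilde q(s)-\mu,\qquad\rho:=\max_{\R}\tilde p,\qquad\Omega:=\{(\lambda,\mu,\kappa)\in\R^2\times K:\rho\ge0\}.\]
Since $\rho+\mu$ is a smooth function of $(\lambda,\kappa)$, we may use $(\lambda,\rho,\kappa)\in\R\times[0,\infty)\times K$ as coordinates on $\Omega$. Smoothness on $\Omega$ always means smoothness up to the boundary $\rho=0$, where the turning points merge.

\begin{proposition}\label{P:step1}
For every $F\in C^\infty(\R\times\Omega)$ there are $\overline F\in C^\infty(\Omega)$ and $\mathcal RF\in C^\infty(\R\times\Omega)$ such that
\[\big(\tilde p\,\partial_s+\tfrac12\tilde p'\big)\mathcal RF=F-\overline F .\]
When $\rho>0$, $\overline F$ is the mean of $F$ over $\{\tilde p>0\}$ with respect to the weight $\tilde p^{-1/2}ds$.
\end{proposition}
We prove Proposition \ref{P:step1} in \S\ref{S:step1}.

\subsection{Step 2.}
Define recursively
\begin{equation}\label{E:recursion}
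V_0:=\tilde V,\qquad V_{j+1}:=-\B\mathcal RV_j,\qquad M_j:=\overline{V_j}\in C^\infty(\Omega).
\end{equation}
By Lemma \ref{L:Agmon}, we can fix $B\ge E_0+\kappa_0\sup|\tilde V|$ such that $|\lambda(\kappa)|\le B$ throughout \eqref{E:range}. Let $\Omega_1$ be the compact subset of $\Omega$ on which $|\lambda|\le B$, $0\le\mu\le E_0^2$ and $0\le\kappa\le\kappa_0$.

\begin{proposition}\label{P:step2}
For $\h\le\h_0$ we have $(\lambda(\kappa),\mu,\kappa)\in\Omega_1$, and for every $N\geq1$
\[\int_0^\infty Vw\,ds=\sum_{j=0}^{N-1}\h^{2j}M_j(\lambda(\kappa),\mu,\kappa)+O(\h^{2N}).\]
\end{proposition}
We prove Proposition \ref{P:step2} in \S\ref{S:step2}.

\subsection{Step 3.}
Extend $M_j$ smoothly across $\rho=0$ and cut it off, to obtain $\tilde M_j\in C_c^\infty(\R^3)$ equal to $M_j$ on $\Omega_1$. Let $\Lambda_N(E,\mu,\kappa,t)$ solve
\[\partial_\kappa\Lambda_N=\sum_{j=0}^{N-1}t^j\tilde M_j(\Lambda_N,\mu,\kappa),\qquad\Lambda_N|_{\kappa=0}=E .\]
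Both $\Lambda_N$ and $(\Lambda_N-E)/\kappa$ are smooth on $\R^4$. For $j<N$, let $F_j(E,\mu,\kappa)$ be the $j$th Taylor coefficient of $(\Lambda_N-E)/\kappa$ at $t=0$. Gronwall's inequality gives $\Lambda_{N+1}-\Lambda_N=O(\kappa t^N)$ locally uniformly, so $F_j$ does not depend on $N$.

Let $\h\le\h_0$. By \eqref{E:HF} and Proposition \ref{P:step2}, $\lambda(\kappa)$ solves the same initial value problem with $t=\h^2$, up to an error $O(\h^{2N})$ in the equation. Gronwall's inequality gives
\[|\lambda(\kappa)-\Lambda_N(E,\mu,\kappa,\h^2)|\le C_N\kappa\h^{2N},\]
and Taylor's formula in $t$ yields \eqref{E:main}. For $\h_0<\h\le E_0$, \eqref{E:main} follows from $|\lambda(\kappa)-E|\le C\kappa$ after increasing $C_N$.

It remains to identify $F_0$. Let $0<\sqrt\mu<E\le E_0$, and let $\tilde I$ be defined by \eqref{E:pI} with $\tilde p$ in place of $p$. As $\lambda$ increases, $\tilde I$ increases continuously from $\sqrt\mu$ to $\infty$. Where $\tilde I>\sqrt\mu$, the concave function $\tilde p$ has two simple zeros $0<a<b$, since $\tilde p(0)<0$. There $\tilde I$ is smooth, and
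\begin{equation}\label{E:dI}
\partial_\lambda\tilde I=\frac1\pi\int_a^b\frac{ds}{\sqrt{\tilde p}}>0,\qquad\partial_\kappa\tilde I=-\frac1\pi\int_a^b\frac{\tilde V\,ds}{\sqrt{\tilde p}} .
\end{equation}
So $\tilde I=E$ has a unique solution $\lambda_*(\kappa)$, and $\lambda_*'=M_0(\lambda_*,\mu,\kappa)$. At $\kappa=0$ we have $\tilde I=\lambda$ for $\lambda\geq\sqrt\mu$, so $\lambda_*(0)=E$. Since $|M_0|\le\sup|\tilde V|$, this solution stays in $\Omega_1$. Hence $\lambda_*=\Lambda_1=E+\kappa F_0$.

Now take $\h=E/(n+d/2)\to0$ and $\mu_\ell\to\mu$. Then \eqref{E:main} and \eqref{E:forbidden} show that $\lambda_*<\inf_{[R,\infty)}U_\kappa$, so $p<0$ on $[R,\infty)$ at $\lambda=\lambda_*$. The same is true of $\tilde p$, because $\tilde q(s)/2s$ is increasing and equals $U_\kappa(R)$ at $s=R$. Thus $b<R$ and $I=\tilde I$ at $\lambda_*$, which proves \eqref{E:BS}. The solution is unique because $I$ is strictly increasing in $\lambda$ wherever $I>\sqrt\mu$.

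Finally, \eqref{E:dI} can be written as $\partial_\kappa I=-\partial_\lambda\frac1\pi\int_a^bV\sqrt p\,ds/s$. Differentiating in $\kappa$ gives $\partial_\kappa^2I=\partial_\lambda\frac1\pi\int_a^bV^2p^{-1/2}ds$. With averages taken at $(\lambda,\mu)$, it follows that
\[I=\lambda-\kappa\av V+\tfrac12\kappa^2\partial_\lambda\av{V^2}+O(\kappa^3).\]
Solving $I=E$ for $\lambda$ gives \eqref{E:jets}. \qed

\section{Proof of Proposition \ref{P:step2}}\label{S:step2}
By Lemma \ref{L:virial}, $p$ is positive at some point. By \eqref{E:forbidden} this point lies in $(0,R)$, where $p=\tilde p$. So $\rho>0$ and $(\lambda(\kappa),\mu,\kappa)\in\Omega_1$.

Let $f=\sum_{j<N}\h^{2j}\mathcal RV_j$, evaluated at these parameters. By \eqref{E:recursion}, on $[0,R']$ we have the telescoping identity
\[(\A+\h^2\B)f=\sum_{j<N}\h^{2j}(V_j-M_j)-\sum_{j<N}\h^{2j+2}V_{j+1}=V-\sum_{j<N}\h^{2j}M_j-\h^{2N}V_N .\]
As $[0,R']\times\Omega_1$ is compact, $V_N$, the $M_j$, and $f$ with its derivatives are uniformly bounded there. Choose $\chi\in C_c^\infty([0,R'))$ equal to $1$ on $[0,R_2]$, where $R<R_2<R'$. Lemma \ref{L:virial}, applied to $\chi f$, gives
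\[\int_0^\infty\chi\Big(V-\sum_{j<N}\h^{2j}M_j\Big)w\,ds=O(\h^{2N})+O\Big(\int_{R_2}^\infty w\,ds\Big).\]
By \eqref{E:forbidden}, both the last term and the cost of removing $\chi$ are $O(\h^\infty)$. Since $\int w\,ds=1$, the proof is complete. \qed

\section{Proof of Proposition \ref{P:step1}}\label{S:step1}
We first treat the model operator and the model average
\[\A_\rho:=(\rho-y^2)\partial_y-y,\qquad m_\rho\Phi:=\frac1\pi\int_0^\pi\Phi(\sqrt\rho\cos\theta)\,d\theta .\]
The key point is an estimate that does not degenerate as $\rho\to0$.

\begin{lemma}\label{L:model}
Let $\rho>0$ and $\Phi\in C^\infty(\R)$. There is a unique $f=S_\rho\Phi\in C^\infty(\R)$ for which $\A_\rho f-\Phi$ is constant, and the constant is $-m_\rho\Phi$. The solution depends smoothly on $\rho>0$ and on any smooth parameters in $\Phi$. For $j\ge0$ and $T\ge2\sqrt\rho$,
\begin{equation}\label{E:tame}
\sup_{|y|\le T}|f^{(j)}|\le C_j\sup_{|y|\le T}|\Phi^{(j+1)}|,
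\end{equation}
where $C_j$ depends only on $j$.
\end{lemma}
\begin{proof}
Replacing $f(y)$ and $\Phi(y)$ by $\sqrt\rho\,f(\sqrt\rho\,y)$ and $\Phi(\sqrt\rho\,y)$ reduces everything, including \eqref{E:tame}, to $\rho=1$. On $(-1,1)$ we have $\A_1f=\sqrt{1-y^2}\,(\sqrt{1-y^2}\,f)'$. So $m_1\A_1f=0$ for smooth $f$, which determines the constant. On each component of $\R\setminus\{\pm1\}$, the homogeneous solutions are multiples of $|1-y^2|^{-1/2}$. This gives uniqueness.

For existence, put $\Psi=\Phi-m_1\Phi$ and
\begin{equation}\label{E:explicit}
f(y)=-\frac1{\sqrt{1+y}}\int_0^1\frac{\Psi(1+t(y-1))}{\sqrt{2+t(y-1)}}\,\frac{dt}{\sqrt t},\qquad y>-1 .
\end{equation}
This function is smooth. For $|y|<1$ and for $y>1$ it equals, respectively,
\[-\frac{1}{\sqrt{1-y^2}}\int_y^1\frac{\Psi(x)\,dx}{\sqrt{1-x^2}}\qquad\text{and}\qquad-\frac1{\sqrt{y^2-1}}\int_1^y\frac{\Psi(x)\,dx}{\sqrt{x^2-1}},\]
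so $\A_1f=\Psi$. Integrating from $-1$ instead gives a smooth solution on $y<1$. The two solutions agree on $(-1,1)$ because $m_1\Psi=0$. Smooth dependence on parameters is clear from these formulas.

To prove \eqref{E:tame}, we may assume that $|\Phi^{(j+1)}|\le1$ on $[-T,T]$. Since $\A_1y^i=-(i+1)y^{i+1}+iy^{i-1}$, the operator $S_1$ maps polynomials of degree at most $j$ to polynomials of degree less than $j$. Subtracting from $\Phi$ its Taylor polynomial of degree $j$ at $0$ therefore leaves $f^{(j)}$ unchanged. After doing so,
\[|\Phi^{(i)}(y)|\le|y|^{j+1-i}\quad(i\le j+1,\ |y|\le T),\qquad|m_1\Phi|\le1 .\]
By symmetry we consider only $y\ge0$. On $[0,2]$, formula \eqref{E:explicit} gives $|f^{(j)}|\le C_j$. On $[2,T]$, the formula for $y>1$ gives $|f|\le2y^j$. Differentiating the equation $i$ times, we find
\[(1-y^2)f^{(i+1)}=(2i+1)\,yf^{(i)}+i^2f^{(i-1)}+\Psi^{(i)} .\]
By induction, $|f^{(i)}|\le C_j\,y^{j-i}$ on $[2,T]$ for all $i\le j$. The case $i=j$ completes the proof.
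\end{proof}

\begin{lemma}\label{L:boundary}
Let $\Phi(y,\rho,z)$ be smooth for $y\in\R$, $\rho\ge0$ and $z$ in an open set. Then $S_\rho\Phi$ and $m_\rho\Phi$ extend smoothly to $\rho\ge0$.
\end{lemma}
\begin{proof}
Let $f=S_\rho\Phi$. For $\rho>0$, differentiating the equation and using uniqueness gives
\[\partial_\rho^k\partial_z^\nu f=S_\rho\big(\partial_\rho^k\partial_z^\nu\Phi-k\,\partial_y\partial_\rho^{k-1}\partial_z^\nu f\big).\]
By \eqref{E:tame} and induction on $k$, every derivative $\partial_y^j\partial_\rho^k\partial_z^\nu f$ is bounded for $|y|\le T$, $0<\rho\le T^2/4$ and $z$ in a compact set. So $f$ extends smoothly to $\rho=0$, and so does $m_\rho\Phi=\Phi-\A_\rho f$.
\end{proof}

We now reduce Proposition \ref{P:step1} to the model. Let $s_*(\lambda,\kappa)$ be the maximum point of $\tilde p$. It solves $\tilde q'(s_*)=2\lambda$ and is therefore smooth. By Taylor's formula, $\tilde p=\rho-y^2$ with
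\[y=(s-s_*)\Big(\int_0^1(1-t)\,\tilde q''\big(s_*+t(s-s_*)\big)\,dt\Big)^{1/2}.\]
Since $\tilde q''\ge c$ and $2y\,\partial_sy=\tilde q'(s)-\tilde q'(s_*)$, the map $s\mapsto y$ is an increasing diffeomorphism of $\R$, smooth in $z=(\lambda,\kappa)$. Denote its inverse by $s=\sigma(y)$. In the new variable,
\[\tilde p\,\partial_s+\tfrac12\tilde p'=\frac1{\sigma'(y)}\,\A_\rho .\]
We therefore set
\[\overline F:=\frac{m_\rho(\sigma'\cdot F\circ\sigma)}{m_\rho(\sigma')},\qquad(\mathcal RF)\circ\sigma:=S_\rho\big(\sigma'\cdot(F\circ\sigma-\overline F)\big).\]
The denominator is positive, so both functions are smooth up to $\rho=0$ by Lemma \ref{L:boundary}. The argument of $S_\rho$ is annihilated by $m_\rho$. Hence the required equation holds for $\rho>0$, and by continuity for $\rho=0$. The substitution $s=\sigma(\sqrt\rho\cos\theta)$ identifies $\overline F$ with the stated mean. \qed

\end{document}
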